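\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Find Tree Paths of Many Weights and Cycles of Many Lengths\\ in Degree 3-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find paths of many weights in a tree. Let $T$ be a tree of maximum degree at most $3$ whose $m$ leaves carry pairwise linearly independent vectors, each with two polynomial entries. Weight a leaf-to-leaf path by its length plus the degree of the determinant of the vectors at its ends. We show that at least $\log_2 m-10$ pairwise non-consecutive weights occur. A slightly more general statement is applied to \emph{degree 3-critical graphs}, that is, graphs with $n$ vertices, $2n-2$ edges and no proper induced subgraph of minimum degree at least $3$. We prove the following:
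\begin{itemize}
\item Every degree 3-critical graph of sufficiently large order $n$ has cycles of at least $3\log_2 n-50$ different lengths.
\item Every degree 3-critical graph of diameter $d$ has a cycle of length $k$ for every $k$ with $3\le k\le d+1$.
\end{itemize}
The first result settles a conjecture of Narins, Pokrovskiy and Szab\'o, and is best possible up to the additive constant.
\end{abstract}

\section{Introduction}

Let $T$ be a rooted tree of maximum degree at most $3$ and let $A\subseteq V(T)$. If the paths between vertices of $A$ are weighted, how many different weights must occur? When $A$ is the set of leaves and the weight is the length, the answer is $\log_2|A|+O(1)$, by a theorem of Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao~\cite{DKMMZ}. We need a weight which also accounts for the continuation of the two ends of the path, disjointly, through an acyclic digraph. The length of a longest continuation is the degree of a determinant, and this leads to the lemma below.

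We call $A$ \emph{loose} if for every $a\in A$ the proper descendants of $a$ in $A$, if there are any, are all descendants of one grandchild of $a$. For instance, a set of childless vertices is loose. A set of integers is \emph{separated} if any two of its elements differ by at least $2$.

\begin{lemma}\label{lem:main}
Let $T$ be a rooted tree of maximum degree at most $3$ and let $A\subseteq V(T)$ be loose, with $|A|\ge2$. For $a\in A$, let $f_a$ be a vector of two real multivariate polynomials such that $\det(f_a,f_b)\neq0$ whenever $a\ne b$. For distinct $a,b\in A$, put
\[
c(a,b):=d_T(a,b)+\deg\det(f_a,f_b),
\]
and let $\ell(a,b)\in\{c(a,b),c(a,b)-2\}$, where the second value is allowed only if one of $a,b$ is an ancestor of the other. Then the values of $\ell$ contain a separated set of size at least $\log_2|A|-10$.
\end{lemma}

Our approach has some resemblance to that of Lo~\cite{Lo}, who finds cycles of specified length in planar hamiltonian graphs. Following an idea of Mohr, he reads cycle lengths as weights of subtrees of an auxiliary tree. He then inspects only a small family of overloaded subtrees, and bounds the number of vertices discharged from each. We do not apply his lemma, but we borrow his terminology. Here the auxiliary tree is a spanning tree, the overloaded subtrees are the heaviest paths, and a bound on the discharges shows that many weights occur. Vertices similar to his support vertices appear in Section~\ref{sec:support}. The proof of Lemma~\ref{lem:main} builds on the unweighted argument of~\cite{DKMMZ}, from which we take the use of the Helly property for longest paths and the repeated halving of a set of equidistant leaves.

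We apply Lemma~\ref{lem:main} to \emph{degree 3-critical graphs}, the graphs with $n$ vertices, $2n-2$ edges and no proper induced subgraph of minimum degree at least $3$. Narins, Pokrovskiy and Szab\'o~\cite[Conjecture~6.2]{NPS} conjectured that these graphs have cycles of at least $3\log_2n+O(1)$ different lengths. The best previous bound known to us is $\frac{\log_2n}{3+\log_23}+O(1)$, about $0.218\log_2n$, from~\cite{DKMMZ}. We prove the following:
\begin{itemize}
\item The conjecture is true: for large $n$ there are at least $3\log_2n-50$ cycle lengths (Theorem~\ref{thm:main}).
\item Every length from $3$ up to the diameter plus one is a cycle length (Theorem~\ref{thm:short}).
\end{itemize}
Section~\ref{sec:tree} contains the proof of Lemma~\ref{lem:main}. The history of the conjecture and the proofs of both theorems are in Section~\ref{sec:cycles}.

\section{Notation}

Graphs are finite and simple, logarithms are to base $2$, and $\deg$ is the total degree of a polynomial. The maximum degree of a graph $G$ is $\Delta(G)$, and $CS(G)$ is the set of its cycle lengths. A vertex of degree $3$ is \emph{cubic}. The \emph{length} of a path is its number of edges, and its \emph{interior} consists of its vertices other than the ends. Disjoint paths are vertex-disjoint. For sets of integers, $\Lambda+\Pi$ is the sumset and $\Lambda+h$ is a translate.

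For a tree or path $T$, we write $T[u,v]$ for the path from $u$ to $v$ in $T$ and $d_T(u,v)$ for its length. The tree $T$ rerooted at $a$ is $T^{(a)}$. Every vertex counts as its own ancestor and descendant. Two vertices are \emph{comparable} if one is an ancestor of the other.

We use two standard facts on trees. Pairwise intersecting subtrees have a common vertex (the Helly property). If $\Delta(T)\le3$ and $m\ge2$ vertices are marked, then the deletion of some edge \emph{splits} $T$ into two subtrees with at least $(m-1)/3$ marked vertices each. For the latter, take a vertex whose deletion leaves at most $m/2$ marked vertices in every component, and its edge to a component with the most.

\section{Find Paths of Many Weights}\label{sec:tree}

Throughout this section we assume the hypotheses of Lemma~\ref{lem:main} and write $\varphi(a,b):=\deg\det(f_a,f_b)$. For four distinct vertices of $A$, the Pl\"ucker identity
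\[
\det(f_a,f_b)\det(f_{a'},f_{b'})=\det(f_a,f_{a'})\det(f_b,f_{b'})-\det(f_a,f_{b'})\det(f_b,f_{a'})
\]
gives
\begin{equation}\label{eq:four}
\varphi(a,b)+\varphi(a',b')\le\max\{\varphi(a,a')+\varphi(b,b'),\ \varphi(a,b')+\varphi(a',b)\}.
\end{equation}
This is the exchange property of a valuated matroid of rank two~\cite{DW}.

\subsection{Overloaded Pairs and Discharges}

Let $B\subseteq A$ with $|B|\ge2$, and let $M(B)$ be the maximum of $c$ over the pairs in $B$. The pairs attaining it are \emph{overloaded}, and they are the edges of a graph $\Gamma(B)$ on $B$. A \emph{discharge} of $B$ is a subset of $B$ meeting every overloaded pair.

\begin{lemma}\label{lem:discharge}
$B$ has a discharge of size at most $12\Delta(\Gamma(B))$.
\end{lemma}
\begin{proof}
If $ab$ and $a'b'$ are overloaded, then $T[a,b]$ meets $T[a',b']$. Otherwise both other pairings of these four vertices have larger total distance in $T$. By~\eqref{eq:four}, one of them then has total weight greater than $2M(B)$, which is impossible.

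Suppose that $\Gamma(B)$ has an induced matching with seven edges. The corresponding paths have a common vertex, so three of them, say $T[a_i,b_i]$ for $i=1,2,3$, share an edge. Name their ends so that $a_1,a_2,a_3$ are on the same side of this edge. Then $\sum_id_T(a_i,b_{\sigma(i)})$ is the same for all permutations $\sigma$. As the matching is induced, $c(a_i,b_j)<M(B)$ for $i\ne j$. Hence
\[
\sum_i\varphi(a_i,b_{\sigma(i)})<\sum_i\varphi(a_i,b_i)\qquad\text{for }\sigma\ne\mathrm{id}.
\]
So in the determinant of the $3\times3$ matrix $(\det(f_{a_i},f_{b_j}))_{i,j}$, the diagonal term has larger degree than every other term, and the matrix is nonsingular. But it is the product of a $3\times2$ and a $2\times3$ matrix, a contradiction.

A maximal induced matching therefore has at most twelve vertices. The union of their neighbourhoods contains these vertices, and by maximality it meets every edge of $\Gamma(B)$.
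\end{proof}

\subsection{Equidistant Vertices}

When Lemma~\ref{lem:discharge} does not give a small discharge, some vertex is in many overloaded pairs. The next lemma deals with this case.

\begin{lemma}\label{lem:equi}
Let $a\in A$ and $\emptyset\ne Y\subseteq A\setminus\{a\}$, and suppose that $c(a,b)=M$ for all $b\in Y$. Then the values of $\ell$ on pairs in $Y$ contain a separated set of size at least $\log|Y|-2$.
\end{lemma}
\begin{proof}
For distinct $b,b'\in Y$, let $b\wedge b'$ be their deepest common ancestor in $T^{(a)}$, and put $\psi(b,b'):=\varphi(b,b')-\varphi(a,b)-\varphi(a,b')$. Then
\begin{equation}\label{eq:weight}
c(b,b')=2M-2d_T(a,b\wedge b')+\psi(b,b').
\end{equation}
For distinct $b,b',b''\in Y$, inequality~\eqref{eq:four} gives
\begin{equation}\label{eq:ultra}
\psi(b,b')\le\max\{\psi(b,b''),\psi(b',b'')\}.
\end{equation}

Choose $Y_0\subseteq Y$ with $|Y_0|\ge|Y|/2$ such that all or none of its vertices are ancestors of $a$ in $T$. While $|Y_i|\ge2$, let $r_i$ be the deepest common ancestor of $Y_i$ in $T^{(a)}$, and divide $Y_i$ into two parts as follows. If $r_i\in Y_i$, the parts are $\{r_i\}$ and $Y_{i+1}:=Y_i\setminus\{r_i\}$. Otherwise exactly two children of $r_i$ in $T^{(a)}$ have descendants in $Y_i$; for $r_i=a$ this uses that $A$ is loose. These two sets of descendants are the parts, and $Y_{i+1}$ is a larger one.

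By~\eqref{eq:ultra}, the maximum of $\psi$ on $Y_i$ is attained by a pair $b_i,b_i'$ with one vertex in each part. Thus $b_i\wedge b_i'=r_i$. These maxima do not increase with $i$. By~\eqref{eq:weight}, the numbers $c_i:=c(b_i,b_i')$ satisfy
\[
c_{i+1}\le c_i-2d_T(r_i,r_{i+1}).
\]

Suppose that $Y_0$ consists of ancestors of $a$ in $T$. Then $r_i\in Y_i$ at every step, there are $|Y_0|-1$ steps, and $c_{i+1}\le c_i-2$. Taking every second pair gives a separated set of $\lfloor|Y_0|/2\rfloor\ge\log|Y_0|-1$ values of $\ell$.

Otherwise every vertex of $Y_0$ has the same descendants in $T$ as in $T^{(a)}$. If $r_i\notin Y_i$, then $b_i,b_i'$ are incomparable, so $\ell(b_i,b_i')=c_i\ge c_{i+1}+2$. If $r_i\in Y_i$, then $d_T(r_i,r_{i+1})\ge2$ because $A$ is loose, so $\ell(b_i,b_i')\ge c_i-2\ge c_{i+1}+2$. Hence the values $\ell(b_i,b_i')$ drop by at least $2$ at each step. There are at least $\log|Y_0|$ of them, since $|Y_{i+1}|\ge|Y_i|/2$.
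\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Put $A_0:=A$. As long as $\Delta(\Gamma(A_i))\le|A_i|/96$, obtain $A_{i+1}$ from $A_i$ by deleting a discharge of size at most $|A_i|/8$, which exists by Lemma~\ref{lem:discharge}. At such a step $|A_i|\ge96$, so $|A_{i+1}|\ge2$, and $M(A_{i+1})\le M(A_i)-1$. Say the process stops at $A_j$. As $(7/8)^4>1/2$, some vertex of $\Gamma(A_j)$ has a neighbourhood $Y$ with $|Y|>2^{-j/4}|A|/96$.

Take an overloaded pair of $A_{4i}$ for each $i$ with $0\le i<\lfloor j/4\rfloor$. Their values of $\ell$ form a separated set of $\lfloor j/4\rfloor$ numbers, all at least $M(A_j)+2$. Lemma~\ref{lem:equi} supplies a separated set of at least $\log|Y|-2$ values, all at most $M(A_j)$. The union is separated and has size at least
\[
\lfloor j/4\rfloor-j/4+\log|A|-\log96-2\ge\log|A|-10.
\]
This proves Lemma~\ref{lem:main}.\qed

\subsection{Some Examples}

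Let $A$ be the set of leaves of a perfect binary tree and let the $f_a$ be constant vectors. Then $c=d_T$ takes exactly $\log|A|$ values, so Lemma~\ref{lem:main} is sharp up to the additive constant. The leaves of a star show that a bound on the degree is needed. Some condition on $\varphi$ is needed as well, since replacing $\varphi$ by $|V(T)|-d_T$ would make $c$ constant.

\section{Cycle Spectra of Degree 3-Critical Graphs}\label{sec:cycles}

In this section $G$ is a degree 3-critical graph on $n\ge4$ vertices, and $s:=|CS(G)|$.

\subsection{An Overview}

Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS} showed that for $n\ge 6$ the graph $G$ has cycles of lengths $3$, $4$ and $5$, and a cycle of length at least $\lfloor\log n\rfloor$. Bollob\'as and Brightwell~\cite{BB} raised the last bound to $4\log n-O(\log\log n)$, which is asymptotically sharp. It was conjectured in~\cite{EFGS} that $G$ has cycles of all lengths up to some function of $n$ tending to infinity. Narins, Pokrovskiy and Szab\'o~\cite{NPS} disproved this with arbitrarily large examples having no cycle of length $23$, and proposed the bound $s\ge3\log n+O(1)$ instead. The first lower bound on $s$ tending to infinity was $\frac{\log n}{3+\log3}+O(1)$, proved in~\cite{DKMMZ}. We obtain the conjectured bound.

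\begin{theorem}\label{thm:main}
Every degree 3-critical graph of sufficiently large order $n$ has cycles of at least $3\log n-50$ different lengths.
\end{theorem}

The construction of~\cite{BB} shows that only the constant can be improved. Take a tree with a vertex at distance $d$ from every leaf, all non-leaves being cubic. Add two adjacent vertices $x,y$ and join both to every leaf. This graph is degree 3-critical and has $n=3\cdot2^d$ vertices. Its cycles have length at most $4d+4$. Its odd cycles contain $xy$ and have length at most $2d+3$. Hence $s\le3d+2<3\log n$.

In this example all cycles are made from paths attached to two special vertices. We shall find two such vertices $z,z'$ in every large $G$ with $s\le3\log n$. Sections~\ref{sec:short} and~\ref{sec:cubic} set up the structure we need. Section~\ref{sec:support} finds candidates for $z,z'$, and Section~\ref{sec:ends} shows that they are unique. In Section~\ref{sec:proof} we apply Lemma~\ref{lem:main} twice, and count the resulting cycle lengths as follows.

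\begin{observation}\label{obs:sum}
Let $\Lambda$ and $\Pi$ be finite sets of integers. If $\Lambda$ is nonempty and separated, and $\Pi$ contains two consecutive integers $p,p+1$, then $|\Lambda+\Pi|\ge2|\Lambda|+|\Pi|-2$.
\end{observation}
\begin{proof}
The set $\Lambda+\{p,p+1\}$ has $2|\Lambda|$ elements. Each $q\in\Pi$ with $q<p$ gives the smaller sum $\min\Lambda+q$, and each $q\in\Pi$ with $q>p+1$ gives the larger sum $\max\Lambda+q$.
\end{proof}

\subsection{Cycles of All Short Lengths}\label{sec:short}

We recall the vertex ordering of~\cite{EFGS}. A proper induced subgraph of $G$ can be dismantled by deleting vertices of degree at most $2$. So if it has $m\ge2$ vertices, it has at most $2m-3$ edges. It follows that $G$ has minimum degree at least $3$. As its degree sum is $4n-4$, it has a cubic vertex $t$. Delete $t$, and then repeatedly a vertex of degree at most $2$. Direct every edge away from the end that is deleted first. The orientation is acyclic, and the number of edges forces the out-degrees, in order of deletion, to be $3,2,\dots,2,1,0$.

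Thus every vertex other than $t$ has an in-neighbour. The last three vertices form a triangle $K$ which no directed edge leaves. Let $x$ be the last vertex and $y$ the last but one.

A \emph{fan} from $v\notin K$ is a pair of directed paths from $v$ to $K$ that share only $v$ and meet $K$ only in their last vertices. Let $g(v)$ be the least total length of a fan from $v$. For $v\in K$, put $g(v):=0$ and regard two copies of the one-vertex path as its fan.

\begin{lemma}\label{lem:fan}
Every vertex has a fan. If $v\notin K$ has distinct out-neighbours $u,w$, then $g(v)\le\max\{g(u),g(w)\}+2$.
\end{lemma}
\begin{proof}
By backward induction along the ordering, take shortest fans from $u$ and from $w$. It suffices to find in their union two disjoint directed paths, from $u$ and $w$ to $K$, of total length at most $\max\{g(u),g(w)\}$. If $w$ lies on one path of the fan from $u$, take the part of that path starting at $w$, together with the other path. The case that $u$ lies on the fan from $w$ is symmetric.

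Otherwise send half a unit of flow along each of the four paths. Every vertex carries at most one unit, and with unit edge costs the flow costs $(g(u)+g(w))/2$. A feasible minimum-cost flow problem with integral supplies and capacities has an integral optimal solution~\cite{FF}. Such a solution gives the two paths.
\end{proof}

\begin{theorem}\label{thm:short}
Let $\gamma:=\max_vg(v)$. Then $G$ has a cycle of length $k$ whenever $3\le k\le\gamma+2$. In particular this holds for $3\le k\le\operatorname{diam}(G)+1$, and hence for $3\le k\le\log n/\log\Delta(G)$.
\end{theorem}
\begin{proof}
Let $v$ be the last vertex with $g(v)\ge k-2$. By Lemma~\ref{lem:fan}, $g(v)\le k-1$. Closing a shortest fan from $v$ with two edges or one edge of $K$ gives a cycle of length $k$. Every vertex is within distance $\gamma/2$ of $K$, so $\operatorname{diam}(G)\le\gamma+1$. Finally, $n\le\Delta(G)^{\operatorname{diam}(G)+1}$.
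\end{proof}

So the conjecture of~\cite{EFGS} does hold for graphs with $\Delta(G)=n^{o(1)}$. For us the important consequence is that $2\le\gamma\le s$. Long directed paths were also used in~\cite{DKMMZ} as a source of cycle lengths. We need the following polynomial bound.

\begin{lemma}\label{lem:height}
Every directed path in $G$ has at most $3s^3$ vertices.
\end{lemma}
\begin{proof}
Every vertex has a directed path to $x$ of length at most $\gamma/2+1\le s$. Let $P$ be a directed path, and let $Q$ be such a short path from its first vertex. Then $P$ has a directed subpath $p_0p_1\dots p_m$ which meets $Q$ exactly in $p_0$ and satisfies $m+1\ge|V(P)|/(s+1)$.

For $1\le j\le m$, follow $p_0\dots p_j$, then a shortest directed path from $p_j$ to $x$ until it meets $Q$, and return to $p_0$ along $Q$. As the orientation is acyclic, this is a cycle. Its length is between $j+2$ and $j+2s$. Each length therefore arises for at most $2s-1$ values of $j$, and $m\le s(2s-1)$. Thus $|V(P)|\le(s+1)(2s^2-s+1)\le3s^3$.
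\end{proof}

From now on we assume that $n$ is sufficiently large and, as we may in proving Theorem~\ref{thm:main}, that
\begin{equation}\label{eq:ass}
s\le3\log n.\tag{$\Omega$}
\end{equation}
Put $\lambda:=\lceil81(\log n)^3\rceil$. Every directed path has at most $\lambda$ vertices, and $\log\lambda=o(\log n)$. All implicit constants are absolute.

The union of $K$ and shortest fans from at most four vertices is a $2$-connected graph on at most $\lambda$ vertices. Menger's theorem, applied in this graph, gives the following.

\begin{observation}\label{obs:link}
\begin{enumerate}
\item[(i)] Any two $2$-element sets of vertices are joined by two disjoint paths, possibly trivial, with at most $\lambda$ vertices in total.
\item[(ii)] Any two distinct vertices $z,z'$ are joined by two paths of consecutive lengths, both less than $\lambda$. Every vertex of these paths is in $K$ or is reachable from $z$ or $z'$ by a directed path.
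\end{enumerate}
\end{observation}

For (ii), take two disjoint paths from $\{z,z'\}$ to $K$ that meet $K$ only in their last vertices, and join these vertices in $K$ in both possible ways.

\subsection{Cubic Vertices and Three Trees}\label{sec:cubic}

The \emph{level} of a vertex $v$ is the length of a longest directed path from $t$ to $v$. Levels increase strictly along directed edges. Join every $v\ne t$ to an in-neighbour whose level is one smaller. This gives a spanning tree $T$ rooted at $t$, with $\Delta(T)\le3$.

Choose neighbours $x'$ of $x$ and $y'$ of $y$ outside $K$. Let $U$ be the set of all ancestors in $T$ of the vertices in $K\cup\{x',y'\}$, so $|U|\le5\lambda$. Let $F$ be the set of cubic vertices outside $U$. Each vertex of $F$ has exactly one in-neighbour, its parent in $T$.

\begin{lemma}\label{lem:cubic}
We have $|F|\ge n/3-5\lambda$, and the parent of every vertex of $F$ lies in $U\cup F$.
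\end{lemma}
\begin{proof}
For every $v$, the graph $G-v$ has a vertex of degree at most $2$, which must be a cubic neighbour of $v$. So there are at least $n/3$ cubic vertices.

Let $r\in F$ have parent $p$. Let $W$ be the set of vertices reachable from $t$ by a directed path avoiding $r$. Then $U\subseteq W$, so $x$ and $y$ have at least three neighbours in $W$. Every vertex of $W\setminus\{t\}$ has an in-neighbour in $W$, and every vertex of $W\setminus\{p\}$ has all its out-neighbours in $W$. As $G[W]$ is a proper induced subgraph, it has a vertex of degree at most $2$, and this can only be $p$. The in-neighbours of $p$ precede $r$ and thus lie in $W$. So $r$ is the only neighbour of $p$ outside $W$, and $p$ is cubic.
\end{proof}

For $i=0,1,2$, let $F_i$ be the set of vertices of $F$ with exactly $i$ out-neighbours in $F$. Since $G[F]=T[F]$ is a forest, $|F_2|\le|F_0|$. The set $F_1$ induces at most $|F_0|+|F_2|$ disjoint directed paths, each being followed by its own vertex of $F_0\cup F_2$. Divide each of these paths, except for at most one vertex, into pairs $(a,a^+)$ with $a^+$ a child of $a$. Let $X$ consist of $F_0$ and the first vertices of all pairs. Then $|F|\le4|X|$, so
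\[
|X|\ge n/13.
\]
The two vertices of a pair $(a,a^+)$ have one out-neighbour outside $F$ each. If these coincide, we call $a$ \emph{triangular}.

Next we construct two more trees from a numbering of the vertices, in the manner of Itai and Rodeh~\cite{IR}. For this construction only, modify every pair $(a,a^+)$ with $a$ not triangular: delete the edge from $a^+$ into $F$, and treat $a^+$ as a subdivision vertex of an edge leaving $a$. Every other vertex, except $x$ and $y$, still has two distinct out-neighbours.

Put $\pi(x):=0$ and $\pi(y):=1$. Going backwards through the ordering, give each vertex $v$ a new real value $\pi(v)$ strictly between the values of two of its out-neighbours. The one with smaller value is its \emph{left successor} and the other is its \emph{right successor}. Give subdivision vertices intermediate values. Following left successors from $v$ gives a directed path $L(v)$ of $G$, ending at $x$, along which $\pi$ strictly decreases. Following right successors gives a directed path $R(v)$, ending at $y$, along which $\pi$ strictly increases.

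Two left paths that meet coincide from then on. So their union is a tree rooted at $x$, the \emph{left tree}. The \emph{right tree}, rooted at $y$, is defined in the same way.

\subsection{Support Vertices and Bundles}\label{sec:support}

Let $Y\subseteq X$ be a nonempty set of vertices of a common level $h$, and let $\eta$ be an integer with $0\le\eta\le h$. The \emph{block} of $a\in Y$ is the subtree of $T$ formed by the ancestor of $a$ of level $h-\eta$ and its descendants of level at most $h$. Distinct blocks are disjoint.

We call $(Y,z,z',\eta)$ a \emph{bundle} with \emph{ends} $z,z'$ if $z$ lies on $L(a)-a$ and $z'$ lies on $R(a)-a$ for every $a\in Y$. The \emph{ear} of a member $a\in Y$ is the $z$--$z'$ path made of the \emph{left half} $L(a)[a,z]$ and the \emph{right half} $R(a)[a,z']$. Its interior vertices $v$ satisfy $\pi(z)<\pi(v)<\pi(z')$, and its vertices other than $a$ have level greater than $h$.

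For $a,b\in Y$ with $\pi(a)<\pi(b)$, the left half of the ear of $a$ is disjoint from the right half of the ear of $b$. Together with $T[a,b]$ they form a $z$--$z'$ path $P(a,b)$. It is the union of two directed paths, so its length is less than $2\lambda$.

\begin{lemma}\label{lem:rough}
Let $B$ be a set of at least $n/\lambda^{1000}$ members of a bundle $(Y,z,z',\eta)$, all in one block. The lengths of the paths $P(a,b)$ with $a,b\in B$ contain a set of at least $\log n-O(\log\lambda)$ numbers of the same parity, any two of which differ by at most $2\eta$.
\end{lemma}
\begin{proof}
Choose $B'\subseteq B$ with $|B'|\ge|B|/\lambda^2$ on which the lengths of both halves of the ear are constant. On $B'$, the length of $P(a,b)$ is a constant plus $d_T(a,b)$, and $d_T(a,b)$ is even and at most $2\eta$. From one level to the next, the number of ancestors of $B'$ at most doubles, or triples at $t$. It grows only if the first of these levels contains the deepest common ancestor of two vertices of $B'$. Hence $d_T(a,b)$ takes at least $\log|B'|-1$ values.
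\end{proof}

A bundle is \emph{spread} if $|Y|\ge n/\lambda^{400}$, it has at most $\lambda^{400}$ blocks, and every vertex of $G$ lies in the block or the ear interior of at most $|Y|/\lambda^4$ members. The following is immediate by counting.

\begin{observation}\label{obs:avoid}
For every set $W$ of at most $\lambda^3$ vertices, a spread bundle has a block which avoids $W$ and contains at least $n/\lambda^{900}$ members whose ear interiors avoid $W$.
\end{observation}

\begin{lemma}\label{lem:spread}
For every $Z\subseteq X$ with $|Z|\ge n/\lambda$, there is a spread bundle $(Y,z,z',\eta)$ with $Y\subseteq Z$.
\end{lemma}
\begin{proof}
\emph{Choosing the blocks.} Let $Z'\subseteq Z$ consist of at least $n/\lambda^2$ vertices of one level, and put $\mu:=n/\lambda^{400}$. A vertex is \emph{heavy} if it has at least $\mu$ descendants in $Z'$ with respect to $T$. Following~\cite{Lo}, we call a heavy vertex with no heavy child a \emph{support vertex}. Support vertices are pairwise incomparable, and each has fewer than $3\mu$ descendants in $Z'$.

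If there are $\sigma$ support vertices, then at most $\lambda\sigma$ vertices are heavy. Every vertex of $Z'$ descends from a non-heavy child of a heavy vertex, so $|Z'|\le3\mu\lambda\sigma$. Hence the support vertices of some one level together have at least $\mu\sigma/\lambda\ge n/\lambda^5$ descendants in $Z'$. Let $Y_0$ be the set of these descendants, and $\eta$ the difference of the two levels. Then $Y_0$ has at most $\lambda^{400}$ blocks, each with fewer than $3\mu$ members.

\emph{Choosing the ends.} We perform at most $65$ steps of the following kind. Given $Y_i$, the vertices that lie on $L(a)$ for at least two thirds of all $a\in Y_i$ form a path from $x$ in the left tree. Let $z$ be its deepest vertex, and define $z'$ likewise in the right tree.

Suppose some child $w$ of $z$ in the left tree lies on $L(a)$ for at least $|Y_i|/\lambda^5$ vertices $a\in Y_i$. Then let $Y_{i+1}$ be the set of these vertices, and call this a \emph{left step}. If there is no such child, try to make a \emph{right step} in the same way. Throughout,
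\[
|Y_i|\ge n/\lambda^{330}\qquad\text{and}\qquad|Y_i\setminus Y_{i+1}|\ge|Y_i|/3.
\]

If neither step is possible, let $Y$ be the set of $a\in Y_i$ with $z$ on $L(a)$ and $z'$ on $R(a)$. Then $|Y|\ge|Y_i|/3$. Since no directed path contains two vertices of one level, $z,z'\notin Y$. Every vertex lies in the block or the ear interior of at most $3\mu+2|Y_i|/\lambda^5\le|Y|/\lambda^4$ members. So $(Y,z,z',\eta)$ is a spread bundle.

\emph{Excluding $65$ steps.} Suppose that $65$ steps are made. The argument below is symmetric in left and right, so assume that $33$ of them are left steps. Let $w_1,\dots,w_{33}$ be the vertices chosen in these steps, let $D_1,\dots,D_{33}$ be the corresponding sets $Y_i\setminus Y_{i+1}$, and put $w_0:=x$. In the left tree, $w_j$ is a proper descendant of $w_{j-1}$. For $b\in D_j$, the path $L(b)$ contains $w_{j-1}$ but not $w_j$.

From here on let $z:=w_{33}$, and let $\Sigma$ be the path from $z$ to $x$ in the left tree. Choose $b_j\in D_j$ for $j=1,\dots,33$ in distinct blocks, which is possible as $|D_j|>99\mu$. The paths $L(b_j)$ first meet $\Sigma$ in distinct vertices. Their initial segments up to $\Sigma$ are therefore pairwise disjoint.

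Let $H$ be the union of $K$, $\Sigma$ and the paths $L(b_j)$. It has at most $35\lambda$ vertices. For each $a\in Y_{65}$ outside the blocks of the $b_j$, record its block and the first vertex of $R(a)$ in $H$. We obtain a set $B$ of at least $n/\lambda^{1000}$ vertices with the same block and the same first vertex, which we now call $z'$. Then $(B,z,z',\eta)$ is a bundle. Let $\Sigma'$ be the path from $z'$ to $y$ in the right tree. As $\pi(z)<\pi(z')$, the union $E$ of $\Sigma$, $xy$ and $\Sigma'$ is a $z$--$z'$ path.

The ear interiors of $B$ avoid $E$, by their values of $\pi$. They also avoid $H$. For right halves this is the choice of $z'$. A left half cannot meet $L(b_j)$, as $z$ is not on $L(b_j)$. It cannot meet $K$, as it continues along $\Sigma$ for at least $33$ more edges.

Let $N_j$ be the segment of $L(b_j)$ up to its first vertex $e_j$ on $E$. These segments are pairwise disjoint. Discard the at most three that meet $K$. Among the others, keep fifteen which end on the same one of the two paths $\Sigma-K$ and $\Sigma'-K$. Let $T'$ be the union of these fifteen segments and the smallest subtree of $T$ containing their first vertices. By comparing levels, $T'$ is a tree with $\Delta(T')\le3$ that meets $E$ exactly in its fifteen leaves $e_j$. It avoids $K$, the block of $B$ and the ear interiors of $B$. As the $b_j$ lie in distinct blocks, each leaf has distance at least $\eta+1$ in $T'$ from any path between two other leaves.

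Split $T'$ into two subtrees containing at least five of the $e_j$ each. Walk along $E$ until three of those in one subtree have been passed. At least three of those in the other subtree come later. We thus have two triples that span disjoint subtrees of $T'$ and disjoint subpaths of $E-K$. For either triple $e,e',e''$, in its order on $E$, consider the four $e$--$e''$ paths
\[
E[e,e''],\qquad T'[e,e''],\qquad T'[e,e']\cup E[e',e''],\qquad E[e,e']\cup T'[e',e''].
\]
The total length of the last two exceeds that of the first two by at least $2(\eta+1)$. So two of the four lengths differ by at least $\eta+1$.

Rerouting $E$ at both triples, we get two $z$--$z'$ paths whose lengths differ by at least $2\eta+2$. Both meet $K$ in the same subpath with one or two edges, which may be replaced by the other path in $K$ with the same ends. This gives $z$--$z'$ paths in $E\cup T'\cup K$ of lengths $p,p+1,q,q+1$ with $q\ge p+2\eta+2$. Each of them forms a cycle with each $P(a,b)$, $a,b\in B$. If $\Lambda$ is the set given by Lemma~\ref{lem:rough}, then its translates by $p,p+1,q,q+1$ are pairwise disjoint. Hence $s\ge4\log n-O(\log\lambda)$, contrary to~\eqref{eq:ass}.
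\end{proof}

\subsection{The Ends of Spread Bundles}\label{sec:ends}

For distinct vertices $z,z'$, let $\Pi(z,z')$ be the set of those lengths of $z$--$z'$ paths in $G$ that are at most $6\lambda$.

\begin{lemma}\label{lem:few}
If $z,z'$ are the ends of a spread bundle, then $|\Pi(z,z')|\le\log n+O(\log\lambda)$.
\end{lemma}
\begin{proof}
Choose one path for each length in $\Pi(z,z')$. These paths have at most $\lambda^3$ vertices in total. By Observation~\ref{obs:avoid} and Lemma~\ref{lem:rough}, there are paths $P(a,b)$, internally disjoint from all of them, whose lengths form a separated set $\Lambda$ with $|\Lambda|\ge\log n-O(\log\lambda)$. So $\Lambda+\Pi(z,z')\subseteq CS(G)$. By Observation~\ref{obs:link}(ii), $\Pi(z,z')$ contains two consecutive integers. Now Observation~\ref{obs:sum} and~\eqref{eq:ass} give the bound.
\end{proof}

\begin{lemma}\label{lem:triangular}
Fewer than $n/\lambda$ vertices of $X$ are triangular.
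\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:spread} gives a spread bundle $(Y,z,z',\eta)$ of triangular vertices. For $a\in Y$, let $w_a$ be the common out-neighbour of $a$ and $a^+$. Some block contains a set $B$ of at least $n/\lambda^{1000}$ members such that $w_a$ is always the left successor of $a$, or always the right successor. By symmetry assume the former.

For $a,b\in B$, the path $P(a,b)$ contains the edge $aw_a$. It avoids $a^+$, whose only in-neighbour is $a$. Replacing this edge by $aa^+w_a$ lengthens the path by one. Lemma~\ref{lem:rough} now gives $|\Pi(z,z')|\ge2\log n-O(\log\lambda)$, contrary to Lemma~\ref{lem:few}.
\end{proof}

\begin{lemma}\label{lem:unique}
All spread bundles have the same ends.
\end{lemma}
\begin{proof}
The order of the two ends is determined by $\pi$. So suppose that $(Y_i,z_i,z_i',\eta_i)$, $i=1,2$, are spread bundles with $\{z_1,z_1'\}\ne\{z_2,z_2'\}$, where the level of $Y_2$ is at most that of $Y_1$. Let $Q,Q'$ be disjoint paths from $\{z_1,z_1'\}$ to $\{z_2,z_2'\}$ as in Observation~\ref{obs:link}(i). We first reroute one of them to make it long.

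Let $u\in\{z_2,z_2'\}\setminus\{z_1,z_1'\}$. By Observation~\ref{obs:avoid}, choose $a_2\in Y_2$ whose ear interior avoids $z_1,z_1'$. Let $J$ be the directed path formed by $T[t,a_2]$ and the half of this ear ending at $u$. It avoids $z_1,z_1'$, since their levels exceed that of $a_2$. Next choose $a_1\in Y_1$ whose block and ear interior avoid $J\cup Q\cup Q'$.

From $a_1$, follow $T$ towards $t$ until $J$ is met, and then follow $J$ to $u$. Let $N$ be the initial segment of this path up to its first vertex $q$ on $Q\cup Q'$. Then $N$ has length greater than $\eta_1$ and meets the ear of $a_1$ only in $a_1$. Say $q$ lies on $Q$, and let $v\in\{z_1,z_1'\}$ be the first vertex of $Q$. Replace $Q[v,q]$ by the half of the ear between $v$ and $a_1$, followed by $N$. We obtain two disjoint paths from $\{z_1,z_1'\}$ to $\{z_2,z_2'\}$ whose total length $k$ satisfies $\eta_1<k\le4\lambda$.

Apply Observation~\ref{obs:avoid} to both bundles, with $W$ the vertex set of these two paths. Let $\Lambda_1,\Lambda_2$ be the sets then given by Lemma~\ref{lem:rough}. The corresponding paths of either bundle can be extended to the ends of the other, so
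\[
\Lambda_1\cup(\Lambda_2+k)\subseteq\Pi(z_1,z_1')\qquad\text{and}\qquad\Lambda_2\cup(\Lambda_1+k)\subseteq\Pi(z_2,z_2').
\]
By Lemma~\ref{lem:few}, all but $O(\log\lambda)$ elements of $\Lambda_1+k$ lie in $\Lambda_2$, and all but $O(\log\lambda)$ elements of $\Lambda_2+k$ lie in $\Lambda_1$. Hence some $p\in\Lambda_1$ has $p+2k\in\Lambda_1$. This is impossible, as $2k>2\eta_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Using Lemma~\ref{lem:spread}, remove spread bundles one by one from the non-triangular vertices of $X$, until fewer than $n/\lambda$ of these vertices remain. By Lemma~\ref{lem:triangular}, the bundles have at least $n/14$ members in total. By Lemma~\ref{lem:unique}, they have the same ends $z,z'$. Summing over the bundles, we see that
\begin{equation}\label{eq:light}
\text{every vertex lies in the ear interior of at most $n/\lambda^4$ of these members.}
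\end{equation}
Let $Q_0,Q_1$ be $z$--$z'$ paths of consecutive lengths as in Observation~\ref{obs:link}(ii). Let $Y$ be the set of members whose ear interiors avoid $U$, $Q_0$ and $Q_1$. By~\eqref{eq:light}, $|Y|\ge n/15$. Let $S$ be the subtree of $T$ formed by all ancestors of vertices of $Y$. We note three properties.

\begin{enumerate}
\item[(a)] \emph{$V(S)\subseteq U\cup F$, and $S$ avoids $Q_0$ and $Q_1$.} The inclusion follows from Lemma~\ref{lem:cubic}, as $U$ is closed under taking ancestors. Every vertex of $S$ has nontrivial directed paths to both $z$ and $z'$, so it is reachable from neither. It is not in $K$, since it has a directed path to $Y$.

\item[(b)] \emph{The ear interior of $a\in Y$ meets $U\cup F$ only in $a$ and, if it is defined, $a^+$.} As $a$ is not triangular, each half of the ear leaves $F$ directly after $a$ or $a^+$. By Lemma~\ref{lem:cubic} it could return to $F$ only from a vertex of $U$, and its interior avoids $U$.

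\item[(c)] \emph{$Y$ is loose in $T$.} Let $b\in Y$ be a proper descendant of $a\in Y$. As $a\notin U$, the path $T[a,b]$ avoids $U$, so by (a) it lies in $F$. Hence $a\notin F_0$. The path passes through $a^+$, which is not in $Y$, and then through the only child of $a^+$ in $F$.
\end{enumerate}

Split $S$ into subtrees $S_1,S_2$, with the vertices of $Y$ marked. If the deleted edge is $aa^+$ for some $a\in Y$, discard $a$. Let $A_i$ be the set of remaining vertices of $Y$ in $S_i$. Then $|A_i|\ge n/50$, and by (a) and (b) the ears of $A_i$ avoid $S_{3-i}$.

\medskip\noindent\textbf{Claim.} \emph{Let $A\subseteq A_i$ with $|A|\ge2$. The union of $S_i$ and the ears of $A$ contains $z$--$z'$ paths whose lengths are less than $2\lambda$ and form a separated set of size at least $\log|A|-10$.}

\medskip
To prove this, let $D$ be the union of the ears of $A$, with the orientation of $G$. The vertices $z,z'$ are sinks of $D$, and by (b) the vertices of $A$ are sources. Since $b$ is the only in-neighbour of $b^+$, properties (a) and (b) show that a directed path of $D$ starting at $a\in A$ meets $S$ only in $a$ and possibly $a^+$.

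Assign a separate variable to every edge of $D$, and to every path the product of the variables of its edges. Let the two entries of $f_a$ be the sums of these monomials over the directed paths of $D$ from $a$ to $z$ and from $a$ to $z'$, respectively. Let $a,b\in A$ be distinct. By the Lindstr\"om--Gessel--Viennot lemma~\cite{GV,Lin}, as $D$ is acyclic, $\det(f_a,f_b)$ is a signed sum of the monomials of all pairs of disjoint directed paths from $\{a,b\}$ to $\{z,z'\}$. Different pairs have different monomials. At least one pair exists: if $\pi(a)<\pi(b)$, take the left half of the ear of $a$ and the right half of the ear of $b$. Thus $\det(f_a,f_b)\ne0$, and its degree is the largest total length of such a pair.

Join a longest pair by $T[a,b]$. This is a $z$--$z'$ walk of length $c(a,b)$, in the notation of Lemma~\ref{lem:main}. If $a,b$ are incomparable, then neither $a^+$ nor $b^+$ is on $T[a,b]$, and the walk is a path. If $a$ is an ancestor of $b$, the only possible repetition is that the edge $aa^+$ is traversed twice in succession. Cancelling both traversals then leaves a path of length $c(a,b)-2$. In each case let $\ell(a,b)$ be the length of the resulting path. It is less than $2\lambda$, since the path is a union of two directed paths. By (c), Lemma~\ref{lem:main} applies and proves the claim.

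\medskip
Apply the claim to $A_2$, keeping one path of each length. Let $\mathcal P$ consist of these paths together with $Q_0,Q_1$, and let $\Pi$ be the set of their lengths. Then $|\Pi|\ge\log n-16$, and $\Pi$ contains two consecutive integers. The paths in $\mathcal P$ avoid $S_1$ and have at most $\lambda^3$ vertices in total.

By~\eqref{eq:light}, at least $n/64$ vertices of $A_1$ have ear interiors avoiding all paths in $\mathcal P$. Apply the claim to these vertices. We obtain $z$--$z'$ paths whose lengths form a separated set $\Lambda$ with $|\Lambda|\ge\log n-16$, each internally disjoint from every path in $\mathcal P$. Hence $\Lambda+\Pi\subseteq CS(G)$, and Observation~\ref{obs:sum} gives
\[
s\ge2|\Lambda|+|\Pi|-2\ge3\log n-50.
\]
This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{10}

\bibitem{BB}
B.~Bollob\'as and G.~Brightwell.
\newblock Long cycles in graphs with no subgraphs of minimal degree 3.
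\newblock {\em Discrete Math.}, 75:47--53, 1989.

\bibitem{DKMMZ}
F.~Di~Braccio, K.~Katsamaktsis, J.~Ma, A.~Malekshahian, and Z.~Zhao.
\newblock Leaf-to-leaf paths and cycles in degree-critical graphs.
\newblock {\em Combinatorica}, 46:Article 11, 2026.

\bibitem{DW}
A.~W.~M. Dress and W.~Wenzel.
\newblock Valuated matroids.
\newblock {\em Adv. Math.}, 93:214--250, 1992.

\bibitem{EFGS}
P.~Erd\H{o}s, R.~J. Faudree, A.~Gy\'arf\'as, and R.~H. Schelp.
\newblock Cycles in graphs without proper subgraphs of minimum degree 3.
\newblock {\em Ars Combin.}, 25B:195--201, 1988.

\bibitem{FF}
L.~R. Ford and D.~R. Fulkerson.
\newblock {\em Flows in Networks}.
\newblock Princeton University Press, 1962.

\bibitem{GV}
I.~Gessel and G.~Viennot.
\newblock Binomial determinants, paths, and hook length formulae.
\newblock {\em Adv. Math.}, 58:300--321, 1985.

\bibitem{IR}
A.~Itai and M.~Rodeh.
\newblock The multi-tree approach to reliability in distributed networks.
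\newblock {\em Inform. and Comput.}, 79:43--59, 1988.

\bibitem{Lin}
B.~Lindstr\"om.
\newblock On the vector representations of induced matroids.
\newblock {\em Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem{Lo}
O.-H.~S. Lo.
\newblock Find subtrees of specified weight and cycles of specified length in linear time.
\newblock arXiv:1902.06484, 2019.

\bibitem{NPS}
L.~Narins, A.~Pokrovskiy, and T.~Szab\'o.
\newblock Graphs without proper subgraphs of minimum degree 3 and short cycles.
\newblock {\em Combinatorica}, 37:495--519, 2017.

\end{thebibliography}

\end{document}
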